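\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{The Dirichlet spectrum of complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best constant in Dirichlet's theorem over the Gaussian integers is $\sqrt2/(3-\sqrt3)$. It is the largest of the Dirichlet constants of individual complex numbers, and we study the set of all these constants. Over the Gaussian integers, we find its smallest element, $0.710437\dots$, and we show that every number between $0.9487$ and $\sqrt2/(3-\sqrt3)$ occurs. Over an arbitrary imaginary quadratic field, every number between $19$ and the best constant occurs. For all but finitely many fields, we describe the whole set in terms of the real Dirichlet spectrum.
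\end{abstract}

\maketitle

\section{Introduction}

We first recall what is known about real numbers. The Dirichlet constant of an irrational $\alpha\in\R$ is
\[
d_\Q(\alpha)=\limsup_{Q\to\infty}\ Q\min\{|q\alpha-p|:p,q\in\Z,\ 0<|q|<Q\},
\]
and the set $\DD_\Q$ of its values is the Dirichlet spectrum. The maximum of $\DD_\Q$ is $1$, and in 1937 G. Szekeres \cite{Sz} proved that its minimum is $(5+\sqrt5)/10=0.7236\dots$. In 1971, B. Divi\v s and B. Nov\'ak \cite{DN} showed that it contains an interval ending at $1$. V. A. Ivanov \cite{Iv} proved in 1980 that this interval starts no later than $(38+6\sqrt2)/49$, so that
\begin{equation}\label{eq:ivanov}
[0.9487,1]\subset\DD_\Q .
\end{equation}
See \cite{PWW,La} for recent refinements. Below this interval, $\DD_\Q$ has gaps and is only partly understood. For vectors and matrices, on the contrary, the spectrum is an interval, see A. Agin and B. Weiss \cite{AW} and the references there.

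Now let $K$ be an imaginary quadratic field, with discriminant $-D$ and ring of integers $\OO$. For $\theta\in\C\setminus K$ set
\[
d_K(\theta)=\limsup_{Q\to\infty}\ Q\min\{|q\theta-p|:p,q\in\OO,\ 0<|q|<Q\},
\]
and let $\DD_K=d_K(\C\setminus K)$. Using a continued fraction algorithm built on minimal vectors, N. Chevallier \cite[Theorems 5 and 5 bis]{Ch} proved that
\begin{equation}\label{eq:chevallier}
d_{\Q(i)}(\theta)\le\frac{\sqrt2}{3-\sqrt3}=1.115355\dots,\quad\text{with equality for almost all }\theta .
\end{equation}
The underlying lattice constant goes back to H. Minkowski \cite{Mi}. R. Pfitscher, A. Rao, S. Yu and H. Zhang \cite{PRYZ} refined \eqref{eq:chevallier} into a zero-one law. They also showed that every field has a best constant $C_K$, which is the almost sure value of $d_K$ and has the order of magnitude of $\sqrt D$.

These results give the largest point of $\DD_K$. Our purpose is to find the other ones. The first theorem completes \eqref{eq:chevallier} with the optimal lower bound and with a whole interval of values.

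\begin{theorem}[Gaussian spectrum]\label{thm:gauss}
Let
\[
c_0=\Bigl(\frac{1+\sqrt{17}+\sqrt{2+2\sqrt{17}}}{4\sqrt{17}}\Bigr)^{1/2}=0.710437\dots
\]
Then
\[
\{c_0\}\cup\DD_\Q\cup\Bigl[0.9487,\frac{\sqrt2}{3-\sqrt3}\Bigr]\ \subset\ \DD_{\Q(i)}\ \subset\ \{c_0\}\cup\Bigl[\sqrt{0.505},\frac{\sqrt2}{3-\sqrt3}\Bigr].
\]
Thus $c_0$ is the minimum, and it is isolated. It is reached at the root $\theta_0$ of $z^2+iz-i$ with $|\theta_0|<1$, and only at numbers that are $\GL(2,\Z[i])$-equivalent to $\theta_0$ or to $\bar\theta_0$.
\end{theorem}

The interval comes from a result that holds for every field, whatever its class number. Set
\[
\kappa=\max\bigl(1,\lfloor\sqrt D/2\rfloor\bigr).
\]

\begin{theorem}[Intervals in the spectrum]\label{thm:interval}
For every imaginary quadratic field $K$,
\[
\DD_\Q\cup2\DD_\Q\cup\dots\cup\kappa\DD_\Q\cup[\kappa,C_K]\ \subset\ \DD_K .
\]
In particular, $\DD_K$ contains $[0.9487\,\kappa,C_K]$, and it contains every $c$ such that $19\le c\le C_K$.
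\end{theorem}

When $D\le15$ we have $\kappa=1$, so the whole interval $[0.9487,C_K]$ is in the spectrum. For large $D$ this is no longer true, and Theorem \ref{thm:interval} gives the entire spectrum except for at most eighteen short intervals.

\begin{theorem}[Large discriminants]\label{thm:large}
If $D\ge640000$, there are numbers $\eps_k$, depending on $K$, such that $0\le\eps_k\le5k^2/\sqrt D$ and
\[
\DD_K=\bigcup_{k=1}^{26}k\DD_\Q\ \cup\ \bigcup_{k=1}^{18}[k,k+\eps_k]\ \cup\ [19,C_K].
\]
In particular, $\DD_K\cap[0,1]=\DD_\Q$, and $\DD_K$ has no point in $]1+5/\sqrt D,\,1+1/\sqrt5[$.
\end{theorem}

Let us explain the proof of Theorem \ref{thm:interval}. A number $c$ that is missing from the spectrum defines a partition of the Riemann sphere into closed sets on which $d_K\le c$. This step combines nested disks with the intermediate value theorem, an idea we take from \cite{AW}. We then show that the partition has only one class when $c\ge\kappa$. For Euclidean rings it would be enough to use the orbit of the real line under $\SL(2,\OO)$, the Schmidt arrangement. But K. Stange \cite{St} proved that this arrangement is disconnected for all the other fields. We therefore use a larger family of circles (such families are studied by D. Martin in \cite{Ma}), and we argue by induction on an integer attached to each circle. One step of the induction is modelled on the river of J. H. Conway \cite{Co}. The lower bound in Theorem \ref{thm:gauss} has an independent proof, based on the minimal vectors of \cite{Ch}. No computer is used.

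Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:missing} constructs the partition. Theorems \ref{thm:interval}, \ref{thm:large} and \ref{thm:gauss} are proved in this order in the next three sections. The last section lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
\begin{itemize}
\item $\OO=\Z+\Z\tau$ with $\Im\tau=\sqrt D/2$, and $\Gamma=\SL(2,\OO)$.
\item For a nonzero $X=(p,q)\in\C^2$, $[X]=p/q\in\PP(\C)$ is the line $\C X$. The points of $\PP(K)$ are called \emph{cusps}. They form finitely many $\Gamma$-orbits, one for each ideal class.
\item $|\cdot|_\infty$ is the sup norm on $\C^2$. For a discrete subgroup $\LL\ne\{0\}$ of $\C^2$,
\[
\mu(\LL)=\min\{|X|_\infty^2:X\in\LL\setminus\{0\}\}.
\]
\item $C_K=\sup\{\mu(M\OO^2):M\in\SL(2,\C)\}$. This number is finite by Minkowski's convex body theorem, and it is the constant of \cite{PRYZ}.
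\item For $t\in\R$ and $z\in\C$,
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad M_z=\begin{pmatrix}1&-z\\0&1\end{pmatrix}.
\]
\end{itemize}

\subsection{Minimal vectors}\label{subsec:minimal}
Let $\theta\in\C\setminus K$. We define vectors $X_n=(p_n,q_n)\in\OO^2$ and set $r_n=p_n-q_n\theta$. Let $X_0=(1,0)$. Among the nonzero $(p,q)\in\OO^2$ with $|p-q\theta|<|r_n|$, let $X_{n+1}$ minimize first $|q|$ and then $|p-q\theta|$. The $(r_n,q_n)$ are the minimal vectors of $M_\theta\OO^2$ in the sense of \cite{Ch}. By Minkowski's theorem the sequence is infinite, $|q_n|$ increases strictly to infinity, and $|r_n|$ decreases strictly to zero. In particular no two $X_n$ are proportional. By construction,
\begin{equation}\label{eq:empty}
\text{no nonzero }(p,q)\in\OO^2\text{ satisfies }|p-q\theta|<|r_n|\text{ and }|q|<|q_{n+1}|.
\end{equation}
Set
\[
f_n=|r_nq_{n+1}|,\qquad\delta_n=\det(X_n,X_{n+1})=r_nq_{n+1}-r_{n+1}q_n .
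\]
Then $0<|\delta_n|<2f_n$, and Cramer's rule gives
\begin{equation}\label{eq:three}
\delta_{n-1}X_{n+1}+\delta_nX_{n-1}=\det(X_{n-1},X_{n+1})\,X_n .
\end{equation}
We also have
\begin{equation}\label{eq:dani}
d_K(\theta)=\limsup_{n\to\infty}f_n=\limsup_{t\to+\infty}\mu(g_tM_\theta\OO^2).
\end{equation}
Indeed, for $n\ge1$ and $|q_n|<Q\le|q_{n+1}|$, the minimum in the definition of $d_K$ is $|r_n|$. For $|q_n/r_n|\le e^{2t}\le|q_{n+1}/r_{n+1}|$, we have $\mu(g_tM_\theta\OO^2)\le\min(e^{2t}|r_n|^2,e^{-2t}|q_{n+1}|^2)\le f_n$, and by \eqref{eq:empty} equality holds when $e^{2t}=|q_{n+1}/r_n|$. The same proof gives $d_\Q(\alpha)=\limsup\mu(g_tM_\alpha\Z^2)$.

\subsection{The supremum along an orbit}
Let $\xi\ne\eta$ be two points of $\PP(\C)$. Choose $M\in\SL(2,\C)$ whose first row vanishes on $\xi$ and whose second row vanishes on $\eta$, and set
\[
F(\xi,\eta)=\sup_{t\in\R}\mu(g_tM\OO^2).
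\]
The matrix $M$ is unique up to a diagonal factor on the left, so $F$ is well defined. It is positive, symmetric, $\Gamma$-invariant and lower semicontinuous, and $\sup F=C_K$.

We need to compare two orbits that have the same $\xi$. Fix $\eta$ and a matrix $A\in\SL(2,\C)$ with $A\eta=\infty$. Let $\LL=A\OO^2$, and identify each $\xi\neq\eta$ with $z=A\xi\in\C$. Then
\[
F(z,\eta)=\sup_t\psi_z(t),\qquad\text{where }\psi_z(t)=\mu(g_tM_z\LL).
\]
For $h=z-z'\ne0$, let $M_{z,z'}$ be the matrix with rows $(1,-z)$ and $\frac1h(1,-z')$, and let $\psi_{z,z'}(t)=\mu(g_tM_{z,z'}\LL)$. Then $F(z,z')=\sup_t\psi_{z,z'}(t)$. Since
\[
g_tM_{z,z'}=\begin{pmatrix}1&0\\e^{-2t}/h&1\end{pmatrix}g_tM_z,
\]
we obtain
\begin{equation}\label{eq:compare}
\Bigl(1+\frac{e^{-2t}}{|h|}\Bigr)^{-2}\le\frac{\psi_z(t)}{\psi_{z,z'}(t)}\le\Bigl(1+\frac{e^{-2t}}{|h|}\Bigr)^{2}.
\end{equation}
Taking for $A$ the identity, we see that \eqref{eq:dani} remains true when $M_\theta$ is replaced by any matrix of $\SL(2,\C)$ whose first row vanishes on $\theta$. In particular,
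\begin{equation}\label{eq:dF}
d_K(\theta)\le F(\theta,\eta)\le C_K\qquad\text{for all }\eta\ne\theta .
\end{equation}

\subsection{Real planes}

\begin{definition}
Let $k$ be a positive integer. A \emph{real plane of level $k$} is a subgroup $L=\Z u+\Z v$ of $\OO^2$ such that $\det(u,v)=k$ and $L=\OO^2\cap L_\R$, where $L_\R=\R u+\R v$.
\end{definition}

Every level occurs: take $u=(1,0)$ and $v=(\tau,k)$. If the determinant of two vectors of $\OO^2$ is a nonzero rational integer, they lie in a unique real plane, and its level divides this determinant. For a real plane we have $\C^2=L_\R\oplus iL_\R$.

\begin{lemma}\label{lem:projection}
Let $L$ be a real plane of level $k$, and let $s=\sqrt D/(2k)$. The projection of $\OO^2$ on $iL_\R$ along $L_\R$ is $isL$.
\end{lemma}

\begin{proof}
The alternating form $B=\frac2{\sqrt D}\Im\det$ takes integer values on $\OO^2$. It vanishes on $\OO\times\{0\}$ and on $\{0\}\times\OO$. In the basis $(1,\tau)$, it pairs these two groups through the matrix $\left(\begin{smallmatrix}0&1\\1&\tau+\bar\tau\end{smallmatrix}\right)$. So $B$ is unimodular. As $L=\Z u+\Z v$ is a direct summand of $\OO^2$, the map $X\mapsto(B(X,v),B(u,X))$ sends $\OO^2$ onto $\Z^2$. The lemma now follows from
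\begin{equation}\label{eq:cramer}
kX=\det(X,v)\,u+\det(u,X)\,v.
\end{equation}
\end{proof}

\begin{proposition}\label{prop:plane}
Let $L=\Z u+\Z v$ be a real plane of level $k\le\kappa$, and let $\alpha\in\R\setminus\Q$. Then $d_K([\alpha u+v])=k\,d_\Q(\alpha)$. Hence $k\DD_\Q\subset\DD_K$ for $1\le k\le\kappa$.
\end{proposition}

\begin{proof}
The point $[\alpha u+v]$ is not a cusp. The linear map $M:xu+yv\mapsto\sqrt k\,(x-\alpha y,y)$ has determinant $1$, and its first row vanishes on this point. Let $L_t=g_tML=\sqrt k\,g_tM_\alpha\Z^2\subset\R^2$. It is enough to prove that $\mu(g_tM\OO^2)=\mu(L_t)$.

If $D\ge4$, then $s\ge1$. By Lemma \ref{lem:projection}, the imaginary part of a vector of $g_tM\OO^2\setminus L_t$ is a nonzero element of $sL_t$, and the equality follows.

If $D=3$, then $k=1$, and the vectors of $g_tM\OO^2$ are the $Y+\omega Y'$ with $Y,Y'\in L_t$ and $\omega=e^{2i\pi/3}$. If one of $Y,Y',Y-Y'$ is zero, then $Y+\omega Y'$ is a unit multiple of an element of $L_t$. Otherwise two of these three vectors reach their sup norm on the same coordinate. We conclude with the identity $2|y+\omega y'|^2=y^2+y'^2+(y-y')^2$, valid for real $y,y'$.
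\end{proof}

\section{The partition associated with a missing value}\label{sec:missing}

Let $\EE$ be the closure in $]0,+\infty[$ of the set of values of $F$ at pairs of distinct cusps. Since cusps are dense and $F$ is lower semicontinuous, $C_K\in\EE$.

\begin{proposition}\label{prop:glue}
$\EE\subset\DD_K$.
\end{proposition}

\begin{proof}
We use the functions $\psi$ with $A$ equal to the identity.

1. Let $\theta=p/q$ with $p,q\in\OO$, $q\neq0$, and let $(\xi,\eta)$ be a pair of distinct cusps with $\eta\in\Gamma\theta$. Send $\eta$ to $\theta$ and apply the powers of a parabolic element of $\Gamma$ fixing $\theta$. This gives points $\theta'\in K$, arbitrarily close to $\theta$, such that $(\theta',\theta)\in\Gamma(\xi,\eta)$. We claim that, for a fixed $T$ with $|q|^2e^{-2T}<F(\xi,\eta)$,
\begin{equation}\label{eq:glue}
\sup_{t\ge T}\psi_{\theta'}(t)\longrightarrow F(\xi,\eta)\qquad\text{as }\theta'\to\theta .
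\end{equation}
Let $h=\theta'-\theta$ and $e^{2t_h}=|h|^{-3/2}$. The images of $(p,q)$ under $M_{\theta'}$ and $M_{\theta',\theta}$ are $(-qh,q)$ and $(-qh,0)$. So for small $h$,
\begin{align*}
\psi_{\theta'}(t)&\le|q|^2\max(|h|^{1/2},e^{-2T})<F(\xi,\eta)&&\text{if }T\le t\le t_h,\\
\psi_{\theta',\theta}(t)&\le|q|^2|h|^{1/2}<F(\xi,\eta)&&\text{if }t\le t_h.
\end{align*}
Thus $F(\xi,\eta)$ is the supremum of $\psi_{\theta',\theta}$ on $[t_h,+\infty[$. On this half line, \eqref{eq:compare} shows that $\psi_{\theta'}/\psi_{\theta',\theta}$ lies between $(1+|h|^{1/2})^{-2}$ and $(1+|h|^{1/2})^2$. This proves \eqref{eq:glue}.

2. Let $c\in\EE$, and take a sequence of pairs of cusps along which $F$ tends to $c$. We may assume that the second entries are all in one $\Gamma$-orbit. Following each pair by the reversed pair, we get a sequence $(\xi_n,\eta_n)$ with $\eta_{n+1}\in\Gamma\xi_n$ and $F(\xi_n,\eta_n)\to c$.

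We construct points $\theta_n\in K\cap\Gamma\eta_n$, times $T_n$ with $T_{n+1}\ge T_n+1$, and nested closed disks $B_n$ centered at $\theta_n$, such that
\[
\Bigl|\max_{T_n\le t\le T_{n+1}}\psi_z(t)-F(\xi_n,\eta_n)\Bigr|<\frac1n\qquad\text{for all }z\in B_{n+1}.
\]
Suppose that $\theta_n,B_n,T_n$ are given, with $T_n$ large enough for \eqref{eq:glue} to apply to $\theta_n$ and $(\xi_n,\eta_n)$. Choose $\theta_{n+1}=\theta'$ in the interior of $B_n$, so that the error in \eqref{eq:glue} is less than $1/n$. Next choose $T_{n+1}$ so large that the inequality holds at $z=\theta_{n+1}$ and that \eqref{eq:glue} applies at the next step. Finally choose $B_{n+1}$ by continuity.

A point $\theta$ common to all the $B_n$ satisfies $\limsup_{t\to+\infty}\psi_\theta(t)=c>0$. So $\theta\notin K$, and $d_K(\theta)=c$ by \eqref{eq:dani}.
\end{proof}

In the rest of this section, $c$ is a positive number that is \emph{not} in $\EE$.

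\begin{definition}
A \emph{$c$-continuum} is a compact connected set $P\subset\PP(\C)$ in which cusps are dense, and such that $F(\xi,\eta)\le c$ for all distinct $\xi,\eta\in P$.
\end{definition}

\begin{lemma}\label{lem:union}
If two $c$-continua $P$ and $P'$ have a common point $\zeta$, then $P\cup P'$ is a $c$-continuum.
\end{lemma}

\begin{proof}
We may assume that $P\ne\{\zeta\}$. By lower semicontinuity, it is enough to prove that $F(\cdot,\eta)\le c$ on $P$ for each cusp $\eta\in P'\setminus P$. Use the coordinate $z$ and the lattice $\LL$ attached to $\eta$. Then $P$ is a compact subset of $\C$, of diameter $2\rho>0$. Each $z\in P$ is at distance at least $\rho$ from some $z'\in P$, so \eqref{eq:compare} gives
\[
\psi_z(t)\le c\,(1+e^{-2t}/\rho)^2 .
\]
Since $\eta$ is a cusp, $\LL$ contains a nonzero vector $(x,0)$, so that $\psi_z(t)\le|x|^2e^{2t}$. By these two bounds, $G(z)=\max(c,F(z,\eta))$ is the uniform limit on $P$, as $T\to\infty$, of the continuous functions $\max(c,\max_{|t|\le T}\psi_z(t))$. Hence $G$ is continuous. As $G(\zeta)=c$, the image $G(P)$ is an interval $[c,c']$. If $c'>c$, the values of $F(\cdot,\eta)$ at the cusps of $P$ are dense in this interval. Then $c\in\EE$, a contradiction.
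\end{proof}

Write $\xi\sim\eta$ when $\xi=\eta$ or when some $c$-continuum contains both points. For nonzero vectors, $u\sim v$ means $[u]\sim[v]$.

\begin{proposition}\label{prop:classes}
The relation $\sim$ is an equivalence relation, and
\begin{enumerate}
\item if $\xi\sim\eta$ and $\xi\ne\eta$, then $F(\xi,\eta)\le c$;
\item every class is closed;
\item if $u,v\in\OO^2\setminus\{0\}$ and $|\det(u,v)|\le c$, then $u\sim v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Transitivity is Lemma \ref{lem:union}, and (1) holds by definition. A class with more than one point is a union of $c$-continua through a common point. By (1) and lower semicontinuity its closure is a $c$-continuum, which gives (2).

For (3) we may assume that $\det(u,v)\neq0$. Let $P$ be the circle formed by the $[xu+yv]$ with $x,y$ real. Cusps are dense in $P$. If each row of $M\in\SL(2,\C)$ vanishes at a point of $P$, then each coordinate of $M(xu+yv)$ is a complex multiple of a real linear form in $(x,y)$. Minkowski's theorem on linear forms then gives $\mu(M\OO^2)\le|\det(u,v)|$. So $P$ is a $c$-continuum.
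\end{proof}

\section{Intervals in the spectrum, proof of Theorem \ref{thm:interval}}

The theorem will follow from the next proposition.

\begin{proposition}\label{prop:oneclass}
Let $c\ge\kappa$ and $c\notin\EE$. If $u,v\in\OO^2\setminus\{0\}$ and $\det(u,v)\in\Z$, then $u\sim v$.
\end{proposition}

We argue by induction on $k=|\det(u,v)|$. Proposition \ref{prop:classes} settles the case $k\le c$. So let $k>c$, and assume that
\begin{equation}\label{eq:induction}
x\sim y\quad\text{for all }x,y\in\OO^2\setminus\{0\}\text{ with }\det(x,y)\in\Z\text{ and }|\det(x,y)|<k .
\end{equation}
Since $k\ge\kappa+1$, we have
\begin{equation}\label{eq:k}
k\ge2\qquad\text{and}\qquad D<4k^2 .
\end{equation}
Any two primitive vectors of $\Z^2$ are joined by a chain in which consecutive vectors form a basis. Hence all the nonzero vectors of a real plane of level less than $k$ are equivalent. It remains to treat the bases $(u,v)$, with $\det(u,v)=k$, of a real plane $L$ of level $k$. We fix $L$, and below a basis of $L$ always has determinant $k$.

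\subsection{A chain of length three}
For $X\in L$, Lemma \ref{lem:projection} gives a vector $X^*\in\OO^2$, unique modulo $L$, such that $X^*-isX\in L_\R$. The determinant $\det(X,X^*)$ is real, so it is in $\Z$. Its class
\[
R(X)=\det(X,X^*)\bmod k
\]
depends only on $X$.

\begin{lemma}\label{lem:chain}
Let $(u,v)$ be a basis of $L$, and let $a,a'$ be any integers representing $R(u),R(v)$. We can choose $u^*$ and $v^*$ so that
\[
ku^*=\gamma u+av,\qquad kv^*=-a'u-\bar\gamma v,
\]
where $\gamma=(b+i\sqrt D)/2\in\OO$ and $|b|\le k$. Then
\[
\det(u,u^*)=a,\qquad\det(v,v^*)=a',\qquad l:=\det(v^*,u^*)=\frac{|\gamma|^2-aa'}k\in\Z .
\]
In particular, $u\sim v$ if $|a|,|a'|,|l|<k$.
\end{lemma}

\begin{proof}
By \eqref{eq:cramer}, $ku^*=\gamma u+av$ and $kv^*=-a'u+\gamma'v$, for some representatives $a,a'$ and some $\gamma,\gamma'\in\OO$ with imaginary part $\sqrt D/2$. Adding elements of $L$ to $u^*$ and $v^*$ changes these four coefficients by arbitrary and independent elements of $k\Z$. The number $\det(u^*,v^*)=(\gamma\gamma'+aa')/k$ is in $\OO$, and its imaginary part is $\frac{\sqrt D}{2k}\Re(\gamma+\gamma')$. So $\Re(\gamma+\gamma')\in k\Z$. We can therefore prescribe $a,a'$ and take $|\Re\gamma|\le k/2$ and $\gamma'=-\bar\gamma$. The formulas for the determinants follow. The last assertion is \eqref{eq:induction} applied to the chain $u,u^*,v^*,v$.
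\end{proof}

\subsection{The case where $R$ vanishes}

\begin{lemma}\label{lem:zero}
If $(u,v)$ is a basis of $L$ and $R(u)=0$ or $R(v)=0$, then $u\sim v$.
\end{lemma}

\begin{proof}
Replacing $(u,v)$ by $(v,-u)$ if necessary, assume that $R(u)=0$. Use Lemma \ref{lem:chain} with $a=0$ and $0\le a'<k$. Then $u^*=\gamma u/k$ and $4kl-b^2=D$, so $l>0$. It suffices to prove that $l<k$. Suppose that $e=l-k\ge0$. By \eqref{eq:k},
\begin{equation}\label{eq:e}
0\le e<\frac{b^2}{4k}\le\frac{|b|}4 .
\end{equation}
We shall prove two contradictory statements.

1. \emph{The class of $[u]$ is a single point.} The vectors $u,v,u^*,v^*$ form a $\Z$-basis of $\OO^2$. For $(j,j')\in\Z^2\setminus\{0\}$, the inequalities $|b|\le k\le l$ give
\[
|jk+j'\gamma|^2=k(kj^2+bjj'+lj'^2)\ge k^2 .
\]
Let $\eta\ne[u]$, and let $\ell$ be the linear form that vanishes on $\eta$ and satisfies $\ell(u)=1$. The map $X\mapsto(\det(X,u),\ell(X))$ has determinant $1$. Its first coordinate sends $\OO^2$ onto $\Z k+\Z\bar\gamma$, with kernel $\Z u+\Z u^*$. So each nonzero $X\in\OO^2$ satisfies $|\det(X,u)|\ge k$ or $|\ell(X)|\ge1$. Therefore $F([u],\eta)\ge k>c$, and $\eta$ is not equivalent to $[u]$.

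2. \emph{Another class accumulates at $[u]$.} Call a pair $(x,y)$ of vectors of $\OO^2$ \emph{adapted} if
\[
\det(u,x)=k,\qquad\det(y,u)=\bar\gamma,\qquad m:=\det(x,y)\in\Z .
\]
Then $\det(u^*,x)=\gamma$ and $\det(y,u^*)=l$. The pair $(v,v^*)$ is adapted. By \eqref{eq:e}, $b\ne0$; let $\eps$ be its sign. The following moves preserve adapted pairs:
\[
\begin{array}{lll}
\text{(A)}&(x,y)\mapsto(x+u^*,\,y-u),&m\mapsto m-e,\\
\text{(B)}&(x,y)\mapsto(x+\eps u,\,y+\eps u^*-u),\quad&m\mapsto m+k-|b|,\\
\text{(C)}&(x,y)\mapsto(x,\,y\pm u),&m\mapsto m\mp k.
\end{array}
\]
Since $b^2-4kl$ is a fundamental discriminant and $k\ge2$, the integer $k$ does not divide both $b$ and $e$. Hence there is an adapted pair with $0<m<k$. Consider such a pair.

If $m>e$, then $\det(x,y)=m$ and $\det(x+u^*,y)=m-l$ have absolute values less than $k$. So $x\sim x+u^*$, and we apply (A).

If $m\le e$, consider the chain
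\[
x,\qquad y+u+\eps x,\qquad y+\eps u^*,\qquad x+\eps u .
\]
Its consecutive determinants are $m-k$, $\eps(l+m-|b|)$ and $|b|-m$. They are nonzero and of absolute value less than $k$, because $0<m<|b|\le k$ and $0<l+m-|b|\le k+2e-|b|<k$ by \eqref{eq:e}. So $x\sim x+\eps u$, and we apply (B).

In both cases the new pair again satisfies $0<m<k$, and the class of the first vector has not changed. After $n$ moves, this vector is $x+(j\eps+j'\gamma/k)u$ with $j,j'\ge0$ and $j+j'=n$. Its line tends to $[u]$. Since classes are closed, $x\sim u$. As $[x]\ne[u]$, this contradicts the first statement.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition \ref{prop:oneclass}]
Color a vector $X\in L$ white if $R(X)$ has a representative in $[k/2,k[$, and black otherwise. For a black vector, either $R(X)=0$ or $R(X)$ has a representative in $]-k,-k/2[$.

Let $(u,v)$ be a basis whose two vectors have the same color. We claim that $u\sim v$. By Lemma \ref{lem:zero} we may assume that $R(u)$ and $R(v)$ are nonzero. Then they have representatives with $|a|,|a'|<k$ and $k^2/4\le aa'<k^2$. By \eqref{eq:k},
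\[
0<|\gamma|^2\le\frac{k^2+D}4<\frac{5k^2}4 .
\]
So $\bigl||\gamma|^2-aa'\bigr|<k^2$, that is $|l|<k$, and Lemma \ref{lem:chain} proves the claim.

Now let $(u,v)$ be a basis with two different colors. One of its vectors has the color of $u+v$; replace it by $u+v$. We get a new basis with two different colors, and by the claim the classes of its two vectors have not changed. Iterating gives bases $(u_n,v_n)$ with $u_n\sim u$ and $v_n\sim v$. In the basis $(u,v)$, these vectors have nonnegative integer coordinates, their determinant is $1$, and $u_n+v_n$ tends to infinity. So the angle between them tends to zero, and $[u_n]$ and $[v_n]$ have a common limit point. Since classes are closed, $u\sim v$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Let $c\ge\kappa$ and $c\notin\EE$. Given two distinct cusps $[u]$ and $[v]$ with $u,v\in\OO^2$, we can multiply $v$ by the conjugate of $\det(u,v)$ to obtain a determinant in $\Z$. By Proposition \ref{prop:oneclass}, all cusps are equivalent. Their class is closed, so it is $\PP(\C)$, and $C_K=\sup F\le c$. As $C_K\in\EE$, we have proved that $[\kappa,C_K]\subset\EE$. Propositions \ref{prop:glue} and \ref{prop:plane} now give the inclusion in the theorem. The last assertions follow from \eqref{eq:ivanov}, which implies $[k-1,k]\subset k\DD_\Q$ for $k\ge20$.
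\end{proof}

\section{Large discriminants, proof of Theorem \ref{thm:large}}

Let $H=\sqrt D/2\ge400$. The non-real elements of $\OO$ have modulus at least $H$. We use the following proposition.

\begin{proposition}\label{prop:large}
Let $c=d_K(\theta)<19$. Then either $c\in k\DD_\Q$ for some positive integer $k$, or there is a positive integer $k\le18$ such that
\[
k<c\le k+5k^2/\sqrt D\qquad\text{and}\qquad[k,c]\subset\EE .
\]
\end{proposition}

In the first case $k\le26$, because $27\min\DD_\Q>19$. For $k\le18$, define $k+\eps_k$ as the supremum of $k$ and of the numbers $c$ in the second case for this $k$. Since $\EE$ is closed and $k\in k\DD_\Q$, we have $[k,k+\eps_k]\subset\DD_K$. With Theorem \ref{thm:interval}, this gives the formula of Theorem \ref{thm:large}. Its last assertion follows from $\min2\DD_\Q=1+1/\sqrt5$.

\begin{proof}[Proof of the proposition]
We use the notations of subsection \ref{subsec:minimal} and consider only large $n$. We have $|\delta_n|<38$, so $\delta_n\in\Z$. Let $L_n$ be the real plane containing $X_n$ and $X_{n+1}$. By \eqref{eq:empty}, the triangle with vertices $0,X_n,X_{n+1}$ contains no point of $\OO^2$ other than its vertices. So $X_n$ and $X_{n+1}$ generate $L_n$, and the level of $L_n$ is $|\delta_n|$. Let $k=\limsup|\delta_n|\le37$. For large $n$ all levels are at most $k$.

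If $L_n$ is eventually equal to a plane $\Z u+\Z v$, then $\theta=\lim[X_n]$ is of the form $[\alpha u+v]$ with $\alpha\in\R\setminus\Q$. So $c\in k\DD_\Q$ by Proposition \ref{prop:plane}.

Otherwise there are infinitely many \emph{breaks}, that is, indices $n$ with $L_{n-1}\ne L_n$. At a break, \eqref{eq:three} shows that $\det(X_{n-1},X_{n+1})$ is not real, so its modulus is at least $H$. Then \eqref{eq:three} gives $H|q_n|\le k|q_{n+1}|+k|q_n|$ and $H|r_n|\le k|r_n|+k|r_{n-1}|$, that is,
\begin{equation}\label{eq:break}
|q_n|\le\rho|q_{n+1}|,\qquad|r_n|\le\rho|r_{n-1}|,\qquad\text{where }\rho=\frac k{H-k}.
\end{equation}
The level is constant between two breaks, so $|\delta_n|=k$ at infinitely many breaks. At such a break $k\le(1+\rho)f_n$. Hence
\[
c\ge\frac k{1+\rho}=k\Bigl(1-\frac kH\Bigr).
\]
As $c<19$ and $k\le37$, this forces $k\le19$, and then $c>0.95\,k$. If $c\le k$, we get $c\in k\DD_\Q$ by \eqref{eq:ivanov}.

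Suppose that $c>k$, so that $k\le18$. Assume that some $c'\in[k,c[$ is not in $\EE$, and use the relation $\sim$ attached to $c'$. By Proposition \ref{prop:classes}, the $[X_n]$ with $n$ large are all in one class, and this class contains their limit $\theta$. Then \eqref{eq:dF} gives $c\le c'$, a contradiction. So $[k,c]\subset\EE$.

It remains to bound $c$. Let $m<m'$ be consecutive breaks, and let $m\le n<m'$. The vectors $X_m$ and $X_{m'}$ are in $L_n$. By \eqref{eq:break},
\[
|q_m|\le\rho|q_{n+1}|,\qquad|r_{m'}|\le\rho|r_n|,\qquad|\det(X_m,X_{m'})|\ge(1-\rho^2)|r_mq_{m'}|.
\]
The first two inequalities and \eqref{eq:empty} show that $L_n$ has no nonzero point $xX_m+yX_{m'}$ with $x,y$ real and
\[
|x|<\frac{|r_n|}{(1+\rho)|r_m|},\qquad|y|<\frac{|q_{n+1}|}{(1+\rho)|q_{m'}|}.
\]
By Minkowski's theorem, the product of these two bounds is at most $k/|\det(X_m,X_{m'})|$. Therefore
\[
f_n\le k\,\frac{1+\rho}{1-\rho}=k+\frac{2k^2}{H-2k}\le k+\frac{5k^2}{\sqrt D}.\qedhere
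\]
\end{proof}

\section{The smallest Gaussian constant, proof of Theorem \ref{thm:gauss}}

In this section $K=\Q(i)$. By Theorem \ref{thm:interval} and \eqref{eq:dF}, $C_K$ is the maximum of $\DD_K$, so $C_K=\sqrt2/(3-\sqrt3)$ by \eqref{eq:chevallier}. Theorem \ref{thm:interval} also shows that $\DD_K$ contains $\DD_\Q$ and $[0.9487,C_K]$. We are left with the part of the spectrum below $\sqrt{0.505}$.

Assume that $d_K(\theta)^2<0.505$. We consider only large $n$, so that
\begin{equation}\label{eq:hyp}
f_n^2\le0.505 .
\end{equation}
Since $|\delta_n|<2f_n$, we have $|\delta_n|^2=1$ or $2$.

\subsection{Step 1, the determinants are units}
Suppose that $|\delta_n|^2=2$. Use the coordinates $((p-q\theta)/r_n,\,q/q_{n+1})$. Then $X_n$ and $X_{n+1}$ become $u=(1,w_2)$ and $v=(w_1,1)$, with $|w_1|,|w_2|<1$. From $f_n|1-w_1w_2|=\sqrt2$ we get $f_n^2>1/2$ and $|1-w_1w_2|>1.99$. Hence $|w_1|^2,|w_2|^2>0.98$, and the Hermitian product $\bar w_1+w_2$ of $u$ and $v$ satisfies
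\[
|\bar w_1+w_2|^2=(1+|w_1|^2)(1+|w_2|^2)-|1-w_1w_2|^2<0.04 .
\]
Let $Y$ and $Y'$ be the vectors $X_{n+2}$ and $X_{n+3}$ in these coordinates. Each is of the form $(\alpha u+\beta v)/\delta_n$ with nonzero $\alpha,\beta\in\Z[i]$. So the square of its Hermitian norm is at least
\[
\tfrac12(1.98-0.2)(|\alpha|^2+|\beta|^2)=0.89\,(|\alpha|^2+|\beta|^2)\ge1.78 .
\]
By \eqref{eq:hyp}, $|w_1Y_2|^2$ and $|Y_1Y_2'|^2$ are less than $1.01$. This gives in turn $|Y_2|^2<1.04$, $|Y_1|^2>0.74$ and $|Y_2'|^2<1.4$. So both squared norms are less than $2.4$, and $\alpha,\beta$ must be units.

Thus, up to unit factors, $Y$ and $Y'$ are the vectors $(\eps u+v)/\delta_n$ for two different units $\eps$. For both we have $2<|1+\eps w_2|^2<2.8$, so that $0<\Re(\eps w_2)<0.41$. The two units are therefore not opposite, and their quotient is $\pm i$. It follows that $|w_2|^2<2\times0.41^2$, a contradiction.

\subsection{Step 2, partial quotients}
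Multiplying the $X_n$ by units, we can assume that $\delta_n=-\delta_{n-1}$. By \eqref{eq:three},
\[
X_{n+1}=a_nX_n+X_{n-1},\qquad a_n\in\Z[i]\setminus\{0\}.
\]
Set $\nu_n=a_na_{n+1}$, $m_n=|r_nq_n|$, and
\[
x_n=-\frac{r_{n+1}}{a_nr_n},\qquad y_n=\frac{q_{n-1}}{a_nq_n},\qquad\sigma_n=1+x_n+y_n .
\]
Then $a_n(1+x_n)=-r_{n-1}/r_n$ and $a_n(1+y_n)=q_{n+1}/q_n$ have moduli greater than $1$, while $|a_nx_n|,|a_ny_n|<1$. Since $|\delta_n|=1$,
\begin{gather*}
m_n=\frac1{|a_n\sigma_n|},\qquad f_{n-1}=\frac{|1+x_n|}{|\sigma_n|},\qquad f_n=\frac{|1+y_n|}{|\sigma_n|},\\
m_{n-1}=|a_ny_n|f_{n-1},\qquad m_{n+1}=|a_nx_n|f_n .
\end{gather*}
The recurrence also gives $|\det(X_{n-1},X_{n+2})|=|1+\nu_n|$ and
\begin{equation}\label{eq:next}
r_{n+2}=(1-\nu_nx_n)r_n,\qquad q_{n+2}=(1+\nu_n(1+y_n))q_n .
\end{equation}
If $\nu_{n-1}=\nu_n=\nu$, then $a_{n+1}=a_{n-1}$ and
\begin{equation}\label{eq:period}
X_{n+2}+X_{n-2}=(2+\nu)X_n .
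\end{equation}
Reversing the order of the indices and exchanging $r$ and $q$ preserves the setting and exchanges $x$ and $y$.

By \eqref{eq:hyp},
\begin{equation}\label{eq:twelve}
m_n^2>|r_{n+1}q_n|^2\ge(1-f_n)^2>1/12 .
\end{equation}
The identity
\[
f_{n-1}^2+f_n^2=1+\frac{1-2\Re(x_n\bar y_n)}{|\sigma_n|^2}
\]
and \eqref{eq:hyp} have two consequences:
\begin{gather}
2\Re(x_n\bar y_n)\ge1-0.01|\sigma_n|^2>1-0.12/|a_n|^2,\label{eq:low}\\
2\Re(x_n\bar y_n)\le1\ \Longrightarrow\ f_{n-1}^2,\ f_n^2\ge0.495 .\label{eq:tight}
\end{gather}
By \eqref{eq:low}, $2|a_nx_n||a_ny_n|>|a_n|^2-0.12$. Hence $|a_n|^2\le2$.

\begin{lemma}\label{lem:flat}
If $|a_n|=1$, then $m_n^2<0.435$.
\end{lemma}

\begin{proof}
Suppose not, and drop the index $n$. Then $|\sigma|^2<2.3$. So $1<|1+x|^2,|1+y|^2<1.17$, and $|x||y|\ge\Re(x\bar y)>0.48$ by \eqref{eq:low}. In particular $|x|,|y|>0.48$. It follows that
\[
-|x|^2<2\Re x<0.17-|x|^2<0,
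\]
and the same holds for $y$. So the arguments of $x$ and $y$ have absolute values in $]\pi/2,2\pi/3[$. They have the same sign because $\Re(x\bar y)>0$. Using conjugation and reversal, we may assume that they are positive and that $|x|\ge|y|$.

By \eqref{eq:next}, the inequality $|r_{n+2}|<|r_{n+1}|$ reads $|1/x-\nu|<1$. The real and imaginary parts of $1/x$ are negative, $|1/x+1|>1$, and $0<|\nu|^2\le2$. So $\nu=-i$ or $\nu=-1-i$. Accordingly, $|1+\nu(1+y)|^2$ is equal to
\[
|1+y|^2+1+2\Im y\qquad\text{or}\qquad|1+y|^2+|y|^2+2\Im y .
\]
Both numbers are at least $1+|y|^2+\sqrt3|y|$. By \eqref{eq:next},
\[
|\sigma|^2f_{n+1}^2=|x|^2|1+\nu(1+y)|^2>0.48+0.48^2+\sqrt3\times0.48^{3/2}>1.28 .
\]
But the left hand side is less than $2.3\times0.505<1.17$.
\end{proof}

\subsection{Step 3, the partial quotients are units}
Suppose that $|a_n|^2=2$. Then $|a_nx_n|>0.94$ by \eqref{eq:low}, and $2\Re(x_n\bar y_n)<1$. By \eqref{eq:tight},
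\[
m_{n+1}^2>0.94^2\times0.495>0.435 .
\]
So $|a_{n+1}|^2=2$ by Lemma \ref{lem:flat}. By induction, $|a_j|^2=2$ and $|r_{j+1}|>0.94|r_j|$ for all $j\ge n$. For $j>n$ we obtain
\[
|1+\nu_j|\le|r_{j-1}q_{j+2}|+|r_{j+2}q_{j-1}|\le(0.94^{-2}+1)f_{j+1}<2 .
\]
As $\nu_j\in\{\pm2,\pm2i\}$, this forces $\nu_j=-2$. By \eqref{eq:period}, two of the $X_j$ are then proportional, which is impossible.

\subsection{Step 4, the sequence $\nu_n$ is constant and equal to $\pm i$}
Now $\nu_n$ is a unit, and $\nu_n\ne-1$ because $\det(X_{n-1},X_{n+2})\ne0$.

Suppose that $\nu_n=1$. Set $x=x_n$ and $y=y_{n+1}$. Then $1+y_n=1/y$ and $1+x_{n+1}=1/x$, so that
\[
f_n=\frac1{|1+xy|},\qquad f_{n-1}=|y||1+x|f_n,\qquad f_{n+1}=|x||1+y|f_n .
\]
The numbers $\alpha=1-|y_n|^2$ and $\beta=1-|x_{n+1}|^2$ are positive, and they satisfy $|1+y|^2=2+(1+\alpha)|y|^2$ and $|1+x|^2=2+(1+\beta)|x|^2$. Since $|xy|f_n=|r_{n+1}q_n|$, the Cauchy--Schwarz inequality and \eqref{eq:twelve} give
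\begin{align*}
f_{n-1}^2+2f_n^2+f_{n+1}^2&=\bigl(2(1+|x|^2)(1+|y|^2)+(\alpha+\beta)|xy|^2\bigr)f_n^2\\
&\ge2+(\alpha+\beta)/12 .
\end{align*}
By \eqref{eq:hyp}, it follows that $\alpha+\beta\le0.24$, and that
\begin{align*}
m_{n-1}^2+m_{n+2}^2&=(1-\alpha)f_{n-1}^2+(1-\beta)f_{n+1}^2\\
&\ge0.99-\bigl(0.505-\tfrac1{12}\bigr)(\alpha+\beta)>0.88 .
\end{align*}
This contradicts Lemma \ref{lem:flat}. So $\nu_n=\pm i$ for all large $n$.

Suppose that $\nu_{n-1}=-\nu_n$. By \eqref{eq:next} and its reversed form, $\Re(\nu_nx_n)$ and $\Re(\nu_{n-1}y_n)$ are greater than $1/2$. So $\Im x_n$ and $\Im y_n$ have opposite signs and absolute values greater than $1/2$. With $w=\max(|x_n|,|y_n|)$, we get
\[
\Re(x_n\bar y_n)<w^2-\tfrac12<\tfrac12 .
\]
Then \eqref{eq:low} gives $w^2>0.94$, and \eqref{eq:tight} gives $\max(m_{n-1},m_{n+1})^2>0.94\times0.495>0.435$. Again this contradicts Lemma \ref{lem:flat}.

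\subsection{Step 5, the value of the constant}
Conjugating $\theta$ if necessary, we have $\nu_n=i$ for all large $n$. Let $\lambda$ be the solution of $\lambda+1/\lambda=2+i$ with $|\lambda|>1$. Then $\theta_0=1-1/\lambda$. Since $r_n\to0$ and $|q_n|\to\infty$, \eqref{eq:period} implies
\begin{equation}\label{eq:ratios}
r_{n+2}=r_n/\lambda,\qquad q_{n+2}/q_n\to\lambda .
\end{equation}
As $a_{n+1}X_{n+1}=X_{n+2}-X_n$, we deduce that
\[
\frac1{|r_nq_{n+1}|}=\Bigl|1-\frac{r_{n+1}q_n}{r_nq_{n+1}}\Bigr|\longrightarrow\Bigl|1-\frac{1/\lambda-1}{\lambda-1}\Bigr|=\Bigl|1+\frac1\lambda\Bigr| .
\]
Now $|1+1/\lambda|^2=|\lambda+2+1/\lambda|/|\lambda|=\sqrt{17}/|\lambda|$. The parallelogram law, applied to $\lambda^{1/2}$ and $\lambda^{-1/2}$, gives $2(|\lambda|+1/|\lambda|)=|4+i|+|i|$. Hence $4|\lambda|=1+\sqrt{17}+\sqrt{2+2\sqrt{17}}$ and $d_K(\theta)=c_0$. Moreover, $\theta_0=-a_{n+1}r_{n+1}/r_n$ is the image of $\theta$ under an element of $\GL(2,\Z[i])$.

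It remains to check that $c_0$ is reached. Take $\theta=\theta_0$, and define the $X_n$ by $X_0=(1,0)$, $X_1=(0,1)$ and the recurrence of Step 2 with $(a_1,a_2,\dots)=(1,i,1,i,\dots)$. We do not need to know that these vectors are minimal. We have $r_2=r_0/\lambda$ and $r_3=r_1/\lambda$, so $r_{n+2}=r_n/\lambda$ for all $n$. The $r_n$ are nonzero and tend to zero, hence $\theta_0\notin\Q(i)$. The sequences $(q_{2n})$ and $(q_{2n+1})$ are nonzero solutions of \eqref{eq:period} in $\Z[i]$, so they do not tend to zero. Thus \eqref{eq:ratios} holds, and $|r_nq_{n+1}|\to c_0$. For large $Q$, the last index $n$ with $|q_n|<Q$ satisfies $Q|r_n|\le|r_nq_{n+1}|$. Therefore $d_K(\theta_0)\le c_0$. Since $c_0^2=0.50472\ldots<0.505$, the first part of the proof gives $d_K(\theta_0)=c_0$. \qed

\section{Remaining questions}

Our results do not give a complete description of the spectrum for every field.
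\begin{itemize}
\item Between $\sqrt{0.505}$ and $0.9487$, we only know that $\DD_{\Q(i)}$ contains the points of $\DD_\Q$. Is $(5+\sqrt5)/10$ its second smallest element? Where does its last interval begin?
\item For $D<640000$, the part of $\DD_K$ below $\min(0.9487\,\kappa,19)$ is not determined. The inclusion $[1,C_K]\subset\DD_K$ holds for $D\le15$ and fails for $D\ge640000$. For which fields does it hold?
\item In Theorem \ref{thm:large} we bound the numbers $\eps_k$ but do not compute them. Are they algebraic?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AW} A. Agin, B. Weiss, \emph{The Dirichlet spectrum}, arXiv:2412.05858.
\bibitem{Ch} N. Chevallier, \emph{Gauss lattices and complex continued fractions}, arXiv:2101.05480.
\bibitem{Co} J. H. Conway, \emph{The sensual (quadratic) form}, Carus Mathematical Monographs 26, Mathematical Association of America, 1997.
\bibitem{DN} B. Divi\v s, B. Nov\'ak, \emph{A remark on the theory of Diophantine approximations}, Comment. Math. Univ. Carolinae 12 (1971), 127--141.
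\bibitem{Iv} V. A. Ivanov, \emph{On the ray origin in the Dirichlet spectrum of a problem of Diophantine approximations}, Zap. Nauchn. Sem. LOMI 93 (1980), 164--185; J. Soviet Math. 19 (1982), 1169--1183.
\bibitem{La} M. Lavrov, \emph{Gaps, isolated points, and the origin of the ray in the one-dimensional Dirichlet spectrum}, arXiv:2610.03787.
\bibitem{Ma} D. Martin, \emph{A geometric study of circle packings and ideal class groups}, arXiv:2202.10530.
\bibitem{Mi} H. Minkowski, \emph{Diophantische Approximationen}, Teubner, Leipzig, 1907, Chapter 6.
\bibitem{PWW} Z. Peng, S. Wang, E. Wang, \emph{An improved upper bound for the Dirichlet spectrum in Diophantine approximation}, arXiv:2605.21275.
\bibitem{PRYZ} R. Pfitscher, A. Rao, S. Yu, H. Zhang, \emph{Zero-one laws for uniform approximation via Gaussian and Eisenstein integers}, arXiv:2607.11178.
\bibitem{St} K. E. Stange, \emph{Visualising the arithmetic of imaginary quadratic fields}, arXiv:1410.0417.
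\bibitem{Sz} G. Szekeres, \emph{On a problem of the lattice-plane}, J. London Math. Soc. 12 (1937), 88--93.
\end{thebibliography}

\end{document}
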